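# The weak order of the Euler scheme for rough stochastic Volterra equations is min(4H, 1)

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the weak convergence order of the Euler scheme for stochastic Volterra equations with a kernel singularity $t^{H-1/2}$, $0<H<1/2$, and smooth state-dependent coefficients. The order is $\min(4H,1)$, with a logarithmic factor at $H=1/4$, and it is optimal. In particular, the order $\min(3H+\frac12,1)$ known for Gaussian rough volatility models fails in general. We show that this higher order does hold for additive rough noise with nonlinear drift, and for the log-price in the quadratic rough Heston model. Under ellipticity, the densities converge at the same orders up to an arbitrarily small loss.

## 1. Introduction

Let $W$ be a multidimensional Brownian motion. Consider the equation in $\mathbb R^d$
$$X_t=x+\int_0^tK(t-s)\,[\,b(X_s)\,ds+\sigma(X_s)\,dW_s\,].\tag{1}$$
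Put $h=T/n$, $\mathbb T=\{0,h,\dots,T\}$ and $\eta s=h\lfloor s/h\rfloor$. The Euler scheme with integrated kernel is
$$X^h_t=x+\int_0^tK(t-s)\,[\,b(X^h_{\eta s})\,ds+\sigma(X^h_{\eta s})\,dW_s\,].\tag{2}$$
Its grid values are computed from a finite Gaussian vector. We study the weak error
$$\mathcal E_T(h)=\mathbb Ef(X^h_T)-\mathbb Ef(X_T)$$
for singular kernels such as $K(t)=t^{H-1/2}$. This is the bias of Monte Carlo pricing under rough volatility.

### Best previous results

* **Strong error.** The strong order is $H$, and it is optimal [RTY, FU].
* **Gaussian volatility.** Consider a stochastic integral of a function of Riemann–Liouville fractional Brownian motion. Following [BHT, BFN], Gassiat [Ga] found the weak order $\min(3H+\frac12,1)$. Friz, Salkeld and Wagenhofer [FSW] proved it for polynomial test functions and gave a lower bound. Bonesini, Jacquier and Pannier [BJP] treated general smooth test functions. Alfonsi and Kebaier [AK] added a linear drift to the volatility, with polynomial test functions of the log-price. In all these works the Volterra process is Gaussian.
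* **Nonsingular kernels.** The weak order is $1$, by Bras and Fukasawa [BF] and Dai, Yin and Jin [DYJ].

The case of a singular kernel with general coefficients has remained open; see the reviews in [AK, DYJ]. To my knowledge, the only bound available there was the order $H$ inherited from the strong error.

### Results

Rescaling time, we assume $T\le1$. Write $a=\sigma\sigma^{\top}$, and let $\sigma_c$ be the $c$-th row of $\sigma$. The following assumptions hold throughout.

**(K)** $K=\mathrm{diag}(K_1,\dots,K_d)$, where $K_c=0$ on $(-\infty,0]$, $K_c\in C^1((0,1])$, and
$$|K_c(t)|+t|K_c'(t)|\le Ct^{H_c-1/2},\qquad H_c\in(0,\tfrac12],\qquad H:=\min_cH_c<\tfrac12 .$$

**(C)** The functions $b,\sigma,f$ are smooth, and all their derivatives have polynomial growth. There is a set $I\subset\{1,\dots,d\}$ such that $b,\sigma$ depend only on the coordinates in $I$, and $b_c,\sigma_c$ are globally Lipschitz for $c\in I$.

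One may take $I=\{1,\dots,d\}$. Coordinates outside $I$ allow for a log-price, which has $K_c=1$, $H_c=\frac12$ and possibly a quadratic drift. Equation (1) has a unique solution, with bounded moments of all orders [Zh].

Let $H_\sigma=\min\{H_c:\sigma_c\text{ is not constant}\}$, with $H_\sigma=\frac12$ if $\sigma$ is constant. Define
$$\varepsilon_\rho(h)=\begin{cases}h^\rho,&\rho<1,\\ h\,(1+\log(1/h)),&\rho=1,\\ h,&\rho>1.\end{cases}$$
Put $N=\lceil 5/(2H)\rceil$. For a fixed $p_0$, let $\|f\|=\max_{|\alpha|\le2N}\sup_y(1+|y|)^{-p_0}|\partial^\alpha f(y)|$.

**Theorem 1 (upper bounds).** The bound $|\mathcal E_T(h)|\le C\|f\|\,\varepsilon_\rho(h)$ holds, with $C$ independent of $n$ and $f$, in the following cases.

(i) Always, with $\rho=3H+H_\sigma$. In particular it holds with $\rho=4H$.

(ii) With $\rho=3H+\frac12$, if $b$ and $a$ are polynomials of degree at most $2$ and $f$ depends only on coordinates with $H_c=\frac12$.

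If the rough coordinates have additive noise, then (i) gives $\rho=3H+\frac12$, with a nonlinear drift allowed. Part (ii) covers the log-price in the quadratic rough Heston model [GJR] with constant parameters. There $\sigma$ is a constant vector times the square root of a strictly positive quadratic polynomial.

**Theorem 2 (optimality).**

(a) For all $H\le G\le\frac12$ there is a system with $H_\sigma=G$ and a cubic $f$ such that $|\mathcal E_1(h)|\ge c_0\,\varepsilon_{3H+G}(h)$ for some $c_0>0$ and all $n\ge2$.

(b) Let $X$ and $W$ be scalar, $K(t)=t^{H-1/2}$ and $H\le\frac14$. If $(\sigma\sigma'f''')(x)\ne0$, then for every sufficiently small $T$,
$$\liminf_{n\to\infty}|\mathcal E_T(h)|/\varepsilon_{4H}(h)>0.$$

(c) For the scalar equation in (b), let $H<\frac14$. Put $Y_T=\int_0^T\nu(X_s)dB_s$ and $Y^h_T=\int_0^T\nu(X^h_{\eta s})dB_s$. Here $B$ is a Brownian motion with any constant correlation to $W$, and $\nu$ is smooth with derivatives of polynomial growth. If $(\sigma\sigma'(\nu^2)''')(x)\neq0$, then for every sufficiently small $T$,
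$$\liminf_{n\to\infty}h^{-4H}\,|\mathbb E(Y^h_T)^2-\mathbb EY_T^2|>0.$$

Thus the Gaussian order fails even for the second moment of the price. The exponent in Theorem 1(ii) is attained by the Gaussian example in [FSW].

**Theorem 3 (densities).** Let $J$ be a set of coordinates such that $K_c(t)=t^{H_c-1/2}$ for $c\in J$ and $(a_{cc'})_{c,c'\in J}\ge a_0\,\mathrm{Id}$ with $a_0>0$. Let $\rho=3H+H_\sigma$. If $b,a$ are polynomials of degree at most $2$ and $H_c=\frac12$ on $J$, one may take $\rho=3H+\frac12$ instead.

Then the $J$-marginals of $X^h_T$ and $X_T$ have Schwartz densities $p_h$ and $p$. For each $\lambda<\min(\rho,1)$, every Schwartz seminorm of $p_h-p$ is $O(h^\lambda)$. In particular, the total variation distance is $O(h^\lambda)$.

The assumptions exclude the square-root coefficient of the original rough Heston model. They also exclude the exponentially growing coefficients allowed in [FSW, AK].

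### Method

León, Liu and Tindel [LLT] obtain bounds, uniform in the step size, for an Euler scheme for rough differential equations. They write its derivatives of all orders as a triangular system through a tree-indexed chain rule. They then compare increments with an explicit expansion on every grid interval, in the manner of Davie [Da], and control the defect by discrete sewing.

We transfer this scheme of proof from paths to expectations. A Taylor expansion of order about $1/H$ makes the sewing defect summable. The whole problem then reduces to comparing finitely many explicit integrals. A change of variables removes their apparent error $h^{2H}$, and power counting in the spirit of [We] gives the exponent.

The forward curves used below appear in [VZ, BF]. Taylor expansions for Volterra equations are developed in [FZ, CHPP]. Sewing was applied to weak approximation of ordinary SDEs in [HV].

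## 2. Derivative bounds uniform in the step size

In Sections 2–5, set $\theta=0$ in case (i) of Theorem 1 and $\theta=1$ in case (ii). Put
$$\gamma_c=\tfrac12-H_c,\qquad\gamma=\tfrac12-H,\qquad\kappa=\rho-4H\in[0,\gamma],\qquad\varepsilon=\varepsilon_\rho(h).$$
Constants in $\lesssim$ do not depend on $n$, on $T\le1$, or on time variables. We write $\|\cdot\|_{L^q}$ for moments, with $q\ge2$ arbitrary.

The forward curve of (1) is
$$\Theta_v(u)=x+\int_0^vK(u-s)[b(X_s)ds+\sigma(X_s)dW_s],\qquad\Theta_v(v)=X_v .$$
The scheme restarted at $m\in\mathbb T$ from a curve $\omega$ is
$$\hat\Theta_v(u)=\omega(u)+\int_m^vK(u-s)[b(Z_{\eta s})ds+\sigma(Z_{\eta s})dW_s],\qquad Z_u=\hat\Theta_u(u).$$
Note that $\hat\Theta_v(\eta v)=Z_{\eta v}$. Define
$$\hat P_{m,v}F(\omega)=\mathbb EF(\hat\Theta_v),\qquad U_m(\omega)=\mathbb Ef(Z_T).$$
By independence of increments, $U_m=\hat P_{m,t}U_t$ for grid times $m\le t$.

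For $t\in\mathbb T$ we use the norms
$$\|\varphi\|_t=\max_{u\in\mathbb T,\,u\ge t}|\varphi(u)|,\qquad|\varphi|_t=\max_{c}\max_{u\in\mathbb T,\,u\ge t}(u-t+h)^{\theta\gamma_c}|\varphi_c(u)|\lesssim\|\varphi\|_t .$$
The weight in the second norm is needed only for case (ii).

Let $F$ be a smooth function of $(\omega(u))_{u\in\mathbb T,u\ge t}$. We write $F=O_t(A)$ if for each $j\ge0$ there is a $p$ such that
$$|\partial^jF(\omega)[\varphi_1,\dots,\varphi_j]|\lesssim A\,(1+\|\omega\|_t)^p\,|\varphi_1|_t\,\|\varphi_2\|_t\cdots\|\varphi_j\|_t .\tag{3}$$

For a starting time $m$, let $\zeta(v)=(v-m+h)^{-\theta\gamma}$. Then $\zeta(\eta s)\le2\zeta(s)$. For every nonnegative nonincreasing $g$ and $\beta\in\{1,2\}$,
$$\int_m^vg(v-s)\zeta(s)^\beta ds\lesssim\zeta(v)^\beta\int_0^{v-m}g .\tag{4}$$
Indeed, the two factors are oppositely monotone in $s$, so Chebyshev's integral inequality applies. The mean of $\zeta^\beta$ over $[m,v]$ is $\lesssim\zeta(v)^\beta$ because $2\gamma<1$.

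**Lemma 4.**

(a) $U_m=O_m(1)$.

(b) Let $v\ge m$. Suppose that $F$ satisfies (3) at $t=\eta v$, with $|\varphi_1|_t$ replaced by $\|\varphi_1\|_t$. Then $\hat P_{m,v}F=O_m(A\zeta(v))$.

*Proof.* Normalise so that $|\varphi_1|_m\le1$ and $\|\varphi_l\|_m\le1$ for $l\ge2$. In this proof, $\lesssim$ may include a power of $1+\|\omega\|_m$.

For $B\subset\{1,\dots,j\}$, let $\partial_B$ be the derivative in $\omega$ in the directions $(\varphi_l)_{l\in B}$. Put $\zeta_B=\zeta$ if $1\in B$, and $\zeta_B=1$ otherwise. We prove by induction on $|B|$ that, for all $q$ and all grid times $u\ge m$,
$$\|\partial_BZ_u\|_{L^q}+\|\partial_B[b(Z_u)]\|_{L^q}+\|\partial_B[\sigma(Z_u)]\|_{L^q}\lesssim\zeta_B(u).\tag{5}$$

For $B\ne\emptyset$ and $g\in\{b,\sigma\}$, the chain rule gives
$$\partial_B[g(Z)]=\nabla g(Z)\,\partial_BZ+\sum_\pi\nabla^{|\pi|}g(Z)\,[\partial_{B'}Z:B'\in\pi].$$
Here $\pi$ runs over the partitions of $B$ into at least two blocks. At most one block contains $1$. By induction and Hölder's inequality, the sum is $\lesssim\zeta_B$ in $L^q$.

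Let $y(u)$ be the squared $L^q$ norm of the $I$-coordinates of $\partial_BZ_u$. The Burkholder–Davis–Gundy (BDG) inequality and (4) give
$$y(u)\le C_\omega\,\zeta_B(u)^2+C\int_m^u(u-s)^{2H-1}y(\eta s)\,ds .$$
The constant $C_\omega$ is polynomial in $\|\omega\|_m$, while $C$ is independent of $\omega$ by the Lipschitz assumption. For $B=\emptyset$, the same inequality follows from linear growth.

By (4), the finite number $\Lambda=\max_ue^{-\lambda u}y(u)/\zeta_B(u)^2$ satisfies $\Lambda\le C_\omega+C'\lambda^{-2H}\Lambda$. Choosing $\lambda$ large gives $y\lesssim\zeta_B^2$. Since $b,\sigma$ depend only on the $I$-coordinates, this bounds the last two terms of (5). BDG and (4) then bound the other coordinates of $\partial_BZ_u$, which proves (5).

If $\gamma_c=0$, the $c$-th coordinate of $\partial_BZ_T$ is $\lesssim1$ in $L^q$, because $K_c$ is bounded and $\int\zeta^2\lesssim1$. The chain rule now gives (a) for both values of $\theta$.

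For (b), let $M(u)$ be the integral term in $\partial_B\hat\Theta_v(u)$, for $u\in[v,T]$. By (4), (5), BDG and the stochastic Fubini theorem,
$$\|M(v)\|_{L^q}\lesssim\zeta_B(v),\qquad\|M'(u)\|_{L^q}\lesssim\zeta_B(v)(u-v)^{H-1}.$$
The last bound is integrable in $u$, so $\sup_{u\ge v}|M(u)|$ is $\lesssim\zeta_B(v)$ in $L^q$. The point $u=\eta v$ is covered by (5). Hence $\|\partial_B\hat\Theta_v\|_{\eta v}$ is $\lesssim\zeta_B(v)$ in $L^q$. The chain rule and Hölder's inequality give (b). ∎

## 3. Taylor expansions

Let $K_c^v$ be the curve whose $c$-th coordinate is $K_c(\cdot-v)$ and whose other coordinates vanish. Call $F$ *cylindrical* if it is a smooth function of finitely many values of $\omega$, with derivatives of polynomial growth. For such $F$, set
$$L_vF(\omega)=\sum_cb_c(\omega(v))\,\partial F(\omega)[K_c^v]+\frac12\sum_{c,c'}a_{cc'}(\omega(v))\,\partial^2F(\omega)[K_c^v,K_{c'}^v].$$
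Define $\hat L_v$ in the same way, with $\omega(\eta v)$ in place of $\omega(v)$. Both operators preserve cylindrical functionals.

For grid times $r<t$, let $\Delta^k_{r,t}=\{r<v_1<\dots<v_k<t\}$ and
$$Q^k_{r,t}=\int_{\Delta^k_{r,t}}L_{v_1}\cdots L_{v_k}\,dv,\qquad\hat Q^k_{r,t}=\int_{\Delta^k_{r,t}}\hat L_{v_1}\cdots\hat L_{v_k}\,dv,\qquad D^k_{r,t}=\hat Q^k_{r,t}-Q^k_{r,t},$$
with $Q^0=\hat Q^0=\mathrm{Id}$. Operators and derivatives act on such integrals under the integral sign.

For fixed $u$, the processes $v\mapsto\Theta_v(u)$ and $v\mapsto\hat\Theta_v(u)$ are semimartingales. Applying the finite-dimensional Itô formula $k$ times gives
$$R^k_{r,t}(F):=\mathbb EF(\Theta_t)-\sum_{j<k}\mathbb E\,Q^j_{r,t}F(\Theta_r)=\int_{\Delta^k_{r,t}}\mathbb E\,[L_{v_1}\cdots L_{v_k}F(\Theta_{v_1})]\,dv,\tag{6}$$
$$\hat R^k_{r,t}F:=\hat P_{r,t}F-\sum_{j<k}\hat Q^j_{r,t}F=\int_{\Delta^k_{r,t}}\hat P_{r,v_1}\hat L_{v_1}\cdots\hat L_{v_k}F\,dv.\tag{7}$$

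### Diagrams

A *diagram* of order $k$ has vertices $1,\dots,k$ and a root $k+1$. Each vertex $i\le k$ emits one edge or an ordered pair of edges. An edge $e:i\to j$ has $j>i$ and carries a coordinate label $c(e)$.

Vertex $i$ carries a function $g_i$. To obtain it, start from $b_c$ if $i$ emits one edge labelled $c$, and from $\frac12a_{cc'}$ if it emits two edges labelled $c,c'$. Then differentiate once in the coordinate $c(e)$ for each edge $e$ arriving at $i$. We discard diagrams in which some $g_i$ vanishes identically.

If $F$ depends only on $\omega|_{[t,T]}$, Leibniz's rule gives
$$L_{v_1}\cdots L_{v_k}F(\omega)=\sum_{\text{diagrams}}\ \prod_{i\le k}g_i(\omega(v_i))\prod_{e:i\to j\le k}K_{c(e)}(v_j-v_i)\;\partial^{\bullet}F(\omega)\big[K^{v_i}_{c(e)}:\ e:i\to k+1\big].\tag{8}$$
The order of $\partial^\bullet$ is the number of edges arriving at the root. For $\hat L$, replace $\omega(v_i)$ by $\omega(\eta v_i)$ and $v_j-v_i$ by $\eta v_j-v_i$.

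A further derivative in a direction $\varphi$ either acts on $F$, or acts on some $g_i$ and produces a factor $\varphi(v_i)$. For $\hat L$, this factor is $\varphi(\eta v_i)$.

Put $v_{k+1}=t$ and measure root edges in the supremum norm on $[t,T]$. The edges leaving $i$ then contribute at most a constant times
$$(v_{i+1}-v_i)^{2H-1}\ \text{ for }L,\qquad\sum_{j>i}(\eta v_j-v_i)_+^{2H-1}\ \text{ for }\hat L,\tag{9}$$
where $z_+^{2H-1}=0$ for $z\le0$. Integrating in the order $v_1,v_2,\dots$ shows that all the integrals converge absolutely, including those of mixed products of $L$ and $\hat L$. In particular, (6) extends by Fubini's theorem to the functionals $D^j_{m,t}U_t$ used below.

### Remainders

For grid times $r<t$ with $\ell=t-r$, and for absolutely continuous $\omega$, let
$$\|\omega\|^*_{r,t}=\sup_{[r,T]}|\omega|+\int_r^t|\omega'(u)|\Big(\frac{\ell}{t-u}\Big)^{1-2H}du .$$
Write $F=O^*_{r,t}(A)$ if $F$ depends only on $\omega|_{[r,T]}$ and satisfies (3) with every norm replaced by $\|\cdot\|^*_{r,t}$. We have
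$$\|K^v_c\|^*_{r,t}\lesssim(r-v)^{-\gamma}\quad(v<r),\qquad\big\|\,\|\Theta_v\|^*_{r,t}\big\|_{L^q}\lesssim1\quad(v\le r).\tag{10}$$
The first bound follows from Chebyshev's inequality: $(u-v)^{-\gamma-1}$ decreases in $u$, while the weight increases and has mean $1/(2H)$. The second follows from the BDG bound $\|\Theta_v'(u)\|_{L^q}\lesssim(u-r)^{H-1}$.

**Lemma 5.** Let $k\ge1$, and let $r,m,t$ be grid times.

(a) For $m<t$, $\hat R^k_{m,t}U_t=O_m\big((t-m)^{2Hk-1/2}\big)$.

(b) Let $r<m$, and let $F$ be cylindrical or an integral of cylindrical functionals as above. If $F=O_m(A)$ or $F=O^*_{m,t}(A)$, then $|R^k_{r,m}(F)|\lesssim A(m-r)^{2Hk}$.

*Proof.* (a) By (8), (9) and Lemma 4, the integrand in (7) is
$$O_m\Big(\zeta(v_1)\prod_{i\le k}\sum_{j>i}(\eta v_j-v_i)_+^{2H-1}\Big).$$
For $j>i$, inequality (4) gives
$$\int_m^t\zeta(v_i)(\eta v_j-v_i)_+^{2H-1}dv_i\lesssim\zeta(\eta v_j)(t-m)^{2H}\lesssim\zeta(v_{i+1})(t-m)^{2H}.$$
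Integrate $v_1,\dots,v_k$ in turn, and use $\zeta(t)\le(t-m)^{-1/2}$.

(b) By (8) and (10), the integrand in (6) is $\lesssim A\prod_i(v_{i+1}-v_i)^{2H-1}$, where now $v_{k+1}=m$. Integration gives the claim. ∎

## 4. Comparison of the exact and discrete diagrams

The exponent $\rho$ comes from the following deterministic estimate.

**Proposition 6.** Let $r<t$ be grid times, $\ell=t-r$, $k\ge1$ and $F=O_t(A)$. Then
$$D^k_{r,t}F=O^*_{r,t}\Big(A\big[\varepsilon\,\ell^{2H(k-2)}+h\,\ell^{2Hk-1}\big]\Big).\tag{11}$$
In particular, $D^k_{r,t}F=O^*_{r,t}(A\,\varepsilon\,\ell^{2Hk-2})$.

*Proof.* Fix a diagram and an assignment of the extra directions $\varphi_l$ to its vertices and root. We suppress the factor $A(1+\|\omega\|^*_{r,t})^p\prod_l\|\varphi_l\|^*_{r,t}$.

The factor at vertex $i$ is then $G_i(v_i)$ in the exact integral and $G_i(\eta v_i)$ in the discrete one. By the product and chain rules, $\|G_i\|^*_{r,t}\lesssim1$.

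**Step 1: change of variables.** Call $i$ *linked* if there is an edge $i\to i+1$. Vertex $k$ is always linked.

In the exact integral, rename the times $w_i$ and use the gaps $y_i=w_{i+1}-w_i$ as variables, with $w_{k+1}=t$. Thus $w_i=t-\sum_{l\ge i}y_l$, and the domain is $\Omega=\{y\in(0,\infty)^k:w_1>r\}$.

In the discrete integral, use instead
$$y_i=\begin{cases}\eta v_{i+1}-v_i,&i\text{ linked},\\v_{i+1}-v_i,&\text{otherwise}.\end{cases}$$
With $\eta$ extended to $\mathbb R$, this is a triangular measure-preserving bijection of $\mathbb R^k$. The integrand vanishes unless all $y_i>0$. Conversely, these inequalities imply $v_1<\dots<v_k<t$. So the domain becomes $\hat\Omega=\{y\in(0,\infty)^k:v_1>r\}$.

Regard both $v$ and $w$ as functions of $y$. Then
$$w_i-v_i=\sum_{l\ge i,\ l\text{ linked}}(v_{l+1}-\eta v_{l+1})\in[0,kh].\tag{12}$$
Hence $\hat\Omega\subset\Omega$ and $\Omega\setminus\hat\Omega\subset\{r<w_1\le r+kh\}$.

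An edge $e:i\to j$ has *span* $[e]=\{i,\dots,j-1\}$. Its exact length is $z_e=w_j-w_i=\sum_{l\in[e]}y_l$, and its discrete length is $\hat z_e=\eta v_j-v_i$. These satisfy
$$\hat z_e-z_e=\sum_{l\in[e],\ l\text{ linked}}(v_{l+1}-\eta v_{l+1})-(v_j-\eta v_j),\qquad|\hat z_e-z_e|\le kh .$$

Call $e$ *rigid* if $j-1$ is the one and only linked vertex in $[e]$, and *loose* otherwise. A rigid edge has $\hat z_e=z_e$. Every edge $i\to i+1$ is rigid, so **a loose edge spans at least two gaps**.

**Step 2: bounds on single edges.** If $e$ ends at a vertex $j\le k$, put $\mathcal K_e(z)=K_{c(e)}(z)$. If $e$ ends at the root, let $\mathcal K_e(z)$ be the curve $K^{t-z}_{c(e)}$. The exact integrand contains $\mathcal K_e(z_e)$, and the discrete one contains $\mathcal K_e(\hat z_e)$.

Fix one edge $e_*:k\to k+1$. Measure it in $|\cdot|_t$ and the other root edges in $\|\cdot\|_t$, as (3) permits. Put $\gamma_e=\gamma_{c(e)}$ for $e\ne e_*$, and $\gamma_{e_*}=(1-\theta)\gamma_{c(e_*)}$. Let
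$$\bar y_l=y_l\vee h,\qquad\bar z_e=\max_{l\in[e]}\bar y_l,\qquad\psi(z)=\begin{cases}(z/h)^{-\gamma},&0<z<h,\\1,&\text{otherwise},\end{cases}$$
and set $\psi_e=\psi(z_e)+\psi(\hat z_e)$.

The numbers $z_e\vee h$, $\hat z_e\vee h$ and $\bar z_e$ are comparable. On $\hat\Omega$, assumption (K) therefore gives
$$|\mathcal K_e(z_e)|+|\mathcal K_e(\hat z_e)|\lesssim\bar z_e^{-\gamma_e}\psi_e,\qquad|\mathcal K_e(\hat z_e)-\mathcal K_e(z_e)|\lesssim\mathbf 1_{\{e\text{ loose}\}}\frac h{\bar z_e}\,\bar z_e^{-\gamma_e}\psi_e .\tag{13}$$
For $e=e_*$ and $\theta=1$, the first bound uses $\big(\frac{u-t+h}{u-t+z}\big)^{\gamma_c}\le\psi(z)$ for $u\ge t$. The second bound follows from the mean value theorem if $z_e\ge2kh$, and from the first bound otherwise.

**Step 3: power counting.** We claim that for every loose edge $e_0$ and all $y\in(0,\ell)^k$,
$$\prod_e\bar z_e^{-\gamma_e}\le\bar z_{e_0}^{\,\kappa}\prod_{l=1}^k\bar y_l^{\,2H-1}.\tag{14}$$
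Put $S_u=\{l:\bar y_l\le u\}$. Then $\log(1/\bar z_e)=\int_0^1\mathbf 1_{\{[e]\subset S_u\}}\,du/u$, and similarly for $\bar y_l$. It therefore suffices to prove, for every $S\subset\{1,\dots,k\}$, that
$$\sum_{e:[e]\subset S}\gamma_e\le2\gamma|S|-\kappa\,\mathbf 1_{\{[e_0]\subset S\}}.\tag{15}$$

Each edge in the sum leaves a vertex of $S$, and each vertex contributes at most $2\gamma$. It remains to find a saving of $\kappa$ when $[e_0]\subset S$.

Let $\{i_0,\dots,j_0-1\}$ be the maximal run of consecutive integers in $S$ containing $[e_0]$. An edge leaving a vertex of this run is counted exactly when it ends in $\{i_0+1,\dots,j_0\}$. If some vertex of the run has fewer than two counted edges, we save $\gamma\ge\kappa$. So assume that all of them have two.

*Case (i).* Suppose all these edges end at $j_0$. Then $j_0-1$ is the only linked vertex of the run, so $e_0$ is rigid, a contradiction. Hence some vertex $j$ of the run receives an edge.

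Its function $g_j$ is then a nonzero derivative, of order at least one, of $\frac12a_{cc'}$, where $c,c'$ label the edges leaving $j$. So $\sigma_c$ or $\sigma_{c'}$ is not constant. One of these two edges therefore has $\gamma_e\le\frac12-H_\sigma=\gamma-\kappa$.

*Case (ii).* If $j_0=k+1$, then $e_*$ is counted and $\gamma_{e_*}=0$. This saves $\gamma=\kappa$.

Suppose instead that $j_0\le k$. Since $b$ and $a$ have degree at most $2$, each vertex receives at most two edges. The run sends $2(j_0-i_0)$ edges to $j_0-i_0$ vertices, so each of these receives exactly two from the run. Vertex $i_0+1$ must receive both edges of $i_0$. Then $i_0+2$ must receive both edges of $i_0+1$, and so on. All these edges are rigid, which contradicts the choice of $e_0$.

This proves (15), and hence (14).

**Step 4: replacing the edges.** In the discrete integral, replace the $\hat z_e$ by $z_e$, one edge at a time. By (13) and (14), the error is at most a constant times
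$$\sum_{e_0\text{ loose}}\int_{(0,\ell)^k}h\,\bar z_{e_0}^{\,\kappa-1}\prod_l\bar y_l^{\,2H-1}\prod_e\psi_e\;dy .\tag{16}$$

We first remove the factor $\prod_e\psi_e$. Divide $(0,\ell)^k$ into lattice cubes of side $h$. On each cube, every $\bar y_l$ varies by at most a factor of $2$. If $e$ leaves $i$, then $z_e$ and $\hat z_e$ are both of the form $y_i$ plus a function of $(y_{i+1},\dots,y_k)$. At most two edges leave $i$. Since $2\gamma<1$, the integral of $\psi^2$ over any interval of length $h$ is $\lesssim h$.

Integrating in the order $y_1,y_2,\dots$ shows that $\prod_e\psi_e$ has bounded mean on each cube. So it can be dropped from (16).

Now $[e_0]$ contains two distinct indices. Let $\delta$ be the larger of the two corresponding gaps, so that $\bar z_{e_0}\ge\delta\vee h$. Since $\kappa<1$, (16) is at most a constant times
$$\ell^{2H(k-2)}\,h\int_0^1\delta^{4H-1}(\delta\vee h)^{\kappa-1}d\delta\lesssim\ell^{2H(k-2)}\Big(h^\rho+h\int_h^1\delta^{\rho-2}d\delta\Big)\lesssim\varepsilon\,\ell^{2H(k-2)}.$$

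**Step 5: replacing the vertex factors and the domain.** The exact edge factors are dominated by the measure $\mu(dy)=\prod_ly_l^{2H-1}dy$ on $\Omega$. Under $\mu$, each $w_i$ has density $\lesssim\ell^{2H(k-1)}(t-w)^{2H-1}$.

For $z>0$ and $\delta\ge0$ we have $z^{2H}-(z-\delta)_+^{2H}\le\delta z^{2H-1}$. Hence, for $u\in[r,t)$,
$$\mu\big(u\le w_i\le u+(k+1)h\big)\lesssim h\,\ell^{2H(k-1)}(t-u)^{2H-1}.\tag{17}$$

On $\hat\Omega$, (12) gives $r\le\eta v_i\le w_i\le\eta v_i+(k+1)h$. By Fubini's theorem and (17),
$$\int_{\hat\Omega}|G_i(w_i)-G_i(\eta v_i)|\,d\mu\lesssim h\,\ell^{2H(k-1)}\int_r^t|G_i'(u)|(t-u)^{2H-1}du\lesssim h\,\ell^{2Hk-1}.$$
Finally, (17) with $i=1$ and $u=r$ gives $\mu(\Omega\setminus\hat\Omega)\lesssim h\ell^{2Hk-1}$.

These replacements turn the discrete integral into the exact one, which proves (11). ∎

For later use, note that a diagram without loose edges contributes only the second term in (11).

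## 5. Sewing: proof of Theorem 1

For grid times $r<t$, define
$$\mathcal A_{r,t}=\mathbb EU_r(\Theta_r)-\mathbb EU_t(\Theta_t),\qquad\Xi_{r,t}=\sum_{k=1}^{N-1}\mathbb E\,[D^k_{r,t}U_t(\Theta_r)].$$
The quantity $\mathcal A$ is additive over adjacent intervals, and $\mathcal A_{0,T}=\mathcal E_T(h)$. We show that $\Xi$ approximates it. Recall that $2HN\ge5$.

**One step.** Since $U_r=\hat P_{r,t}U_t$, formulas (6) and (7) give
$$\mathcal A_{r,t}-\Xi_{r,t}=\mathbb E[\hat R^N_{r,t}U_t(\Theta_r)]-R^N_{r,t}(U_t).$$
By Lemma 5 and (10),
$$|\mathcal A_{r,r+h}-\Xi_{r,r+h}|\lesssim h^{2HN-1/2}\le\varepsilon h^2.\tag{18}$$

**Additivity defect.** Suppose $\ell=t-r\ge2h$, and let $m$ be a grid point nearest to the midpoint of $[r,t]$. Both subintervals have length in $[\ell/3,2\ell/3]$.

Splitting the simplex at $m$ gives $Q^k_{r,t}=\sum_{i+j=k}Q^i_{r,m}Q^j_{m,t}$, and likewise for $\hat Q$. Therefore
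$$D^k_{r,t}=\sum_{i+j=k}\big(D^i_{r,m}\hat Q^j_{m,t}+Q^i_{r,m}D^j_{m,t}\big),\qquad D^0=0.$$
Insert this in $\Xi_{r,t}$ and use $U_m=\hat P_{m,t}U_t$. The definitions in (6) and (7) yield the identity
$$\Xi_{r,m}+\Xi_{m,t}-\Xi_{r,t}=\sum_{i=1}^{N-1}\mathbb E\big[D^i_{r,m}\hat R^{N-i}_{m,t}U_t(\Theta_r)\big]+\sum_{j=1}^{N-1}R^{N-j}_{r,m}\big(D^j_{m,t}U_t\big).$$

Every term contains one explicit difference $D$, which supplies the factor $\varepsilon$. For the first sum, apply Lemma 5(a), then Proposition 6, then (10). For the second, apply Lemma 4(a), then Proposition 6, then Lemma 5(b). We obtain
$$|\Xi_{r,m}+\Xi_{m,t}-\Xi_{r,t}|\lesssim\varepsilon\,\ell^{2HN-5/2}\le\varepsilon\,\ell^2.\tag{19}$$

**Summation.** We use a dyadic form of the discrete sewing lemma in [LLT]. Bisect $[0,T]$ in this way until only single steps remain. The intervals of generation $g$ do not overlap and have length at most $(2/3)^gT$. Their squared lengths thus sum to at most $(2/3)^gT^2$.

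Sum (19) over all bisected intervals and (18) over all single steps. This gives
$$\Big|\mathcal E_T(h)-\sum_{k=1}^{N-1}D^k_{0,T}f(x)\Big|\le C\,\varepsilon_\rho(h)\,T^2,\tag{20}$$
uniformly in $n$ and $T\le1$. Here $f$ denotes the functional $U_T(\omega)=f(\omega(T))$, and $x$ denotes the constant curve.

By Proposition 6, the sum in (20) is $O(\varepsilon_\rho(h))$ for fixed $T$. All estimates are linear in $f$. Each term contains at most $N$ operators of order two, so at most $2N$ derivatives of $f$ are used. This proves Theorem 1. ∎

## 6. Lower bounds: proof of Theorem 2

First take $T=1$ and $n\ge2$. For $\beta\in(0,1)$, set
$$\mathcal C(s)=\int_0^s(1-s+u)^{-\gamma}u^{-\gamma}du,\qquad\mathcal J_\beta(n)=\int_0^1(1-s)^{\beta-1}\big(\mathcal C(s)-\mathcal C(\eta s)\big)ds .$$
We have
$$\mathcal C'(s)=s^{-\gamma}+\gamma\int_0^s(1-s+u)^{-\gamma-1}u^{-\gamma}du>0.$$
For $s\ge\frac12$, restricting the integral to $u<1-s$ gives $\mathcal C'(s)\gtrsim(1-s)^{2H-1}$. Summing over the cells $[1-jh,1-(j-1)h]$ with $j\le n/2$, we obtain
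$$\mathcal J_\beta(n)\gtrsim\sum_{1\le j\le n/2}h^2(jh)^{\beta+2H-2}\gtrsim\varepsilon_{\beta+2H}(1/n).\tag{21}$$

**(a)** Take
$$X^1_t=\int_0^t(t-s)^{H-1/2}dW_s,\qquad X^2_t=\int_0^t(t-s)^{G-1/2}X^1_s\,dW_s,\qquad f(y)=y_1^2y_2.$$
The scheme is exact for $X^1$, and $\mathbb E[X^1_1X^1_s]=\mathcal C(s)$. Malliavin duality gives
$$\mathbb Ef(X_1)=2\int_0^1(1-s)^{H+G-1}\mathcal C(s)\,ds.$$
The same formula holds for the scheme with $\mathcal C(\eta s)$. So $\mathcal E_1(h)=-2\mathcal J_{H+G}(n)$, and (21) applies.

**(b)** We evaluate the sum in (20), with $\rho=4H$. Since the initial curve is constant, $D^1_{0,T}f(x)=0$. By (11), the terms with $k\ge3$ are $O(\varepsilon T^{2H}+hT^{4H-1})$. The diagrams of order two without loose edges contribute $O(hT^{4H-1})$.

A diagram of order two has a loose edge exactly when vertex $1$ sends one edge to vertex $2$ and one to the root. By (8), the exact integrands of these diagrams sum to
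$$K(v_2-v_1)K(T-v_1)\Big[(\sigma^3\sigma'f''')(x)\,K(T-v_2)^2+(\sigma^2b'f'')(x)\,K(T-v_2)\Big].$$
In the discrete version, $K(v_2-v_1)$ becomes $K(\eta v_2-v_1)$. Put $\Lambda=(\sigma^3\sigma'f''')(x)\ne0$. Integrating and rescaling time gives
$$\mathcal E_T(h)=-T^{4H}\Big[\Lambda\,\mathcal J_{2H}(n)+T^\gamma(\sigma^2b'f'')(x)\,\mathcal J_{H+1/2}(n)\Big]+O\big(\varepsilon T^{2H}+hT^{4H-1}\big),$$
uniformly in $n\ge2$ and $T\le1$.

We have $0\le\mathcal J_{H+1/2}\le\mathcal J_{2H}$. So for $H<\frac14$, (21) gives constants $T_0,c_0,C>0$ such that
$$-\mathrm{sgn}(\Lambda)\,\mathcal E_T(h)\ge c_0h^{4H}-Ch\,T^{4H-1}\qquad(T\le T_0,\ n\ge2).\tag{22}$$
This proves (b) for $H<\frac14$. For $H=\frac14$ the same argument applies, because $T\varepsilon_1(1/n)\sim\varepsilon_1(h)$ and $h=o(\varepsilon_1(h))$ as $n\to\infty$.

**(c)** Put $f=\nu^2$ and $\phi(s)=\mathbb Ef(X_s)$. By Itô's isometry,
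$$\mathbb E(Y^h_T)^2-\mathbb EY_T^2=h\sum_{j=1}^{n-1}\mathcal E_{jh}(h)+\int_0^T(\phi(\eta s)-\phi(s))\,ds .$$

By scaling, $X_s$ has the law at time $1$ of the solution with coefficients $s^{H+1/2}b$ and $s^H\sigma$. By BDG and Gronwall's inequality, that solution is Lipschitz in $L^q$ with respect to the two scalar factors. Hence
$$|\phi(s)-\phi(s')|\lesssim|s^H-s'^H|+|s^{H+1/2}-s'^{H+1/2}|.$$
So $\phi$ has bounded variation, and the integral above is $O(h)$.

The term $j=1$ is also $O(h)$. By (22), the terms with $j\ge2$ have a sum of absolute value at least $c_0(T-2h)h^{4H}-O(h)$. ∎

## 7. Densities: proof of Theorem 3

Here $T$ is fixed, and $\mathbf D$ denotes the Malliavin derivative.

**Uniform Sobolev bounds.** We use an independent copy $\tilde W$ of $W$, as in [In, LLT]. For $u\in\mathbb T$, the variable $X^h_u$ is a smooth function of finitely many Wiener integrals, with derivatives of polynomial growth. Let
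$$\Upsilon^k_u=\partial_\tau^k\,X^h_u(W+\tau\tilde W)\big|_{\tau=0}.$$
Its projection on the $k$-th chaos of $\tilde W$ is the multiple integral of $\mathbf D^kX^h_u$. Hence
$$k!\,\|\mathbf D^kX^h_u\|_{L^2([0,T]^k)}^2\le\tilde{\mathbb E}|\Upsilon_u^k|^2.$$
Differentiating (2) at $\tau=0$ gives
$$\Upsilon^k_u=\int_0^uK(u-s)\Big[\partial_\tau^k\,b(X^h_{\eta s})\,ds+\partial_\tau^k\,\sigma(X^h_{\eta s})\,dW_s+k\,\partial_\tau^{k-1}\sigma(X^h_{\eta s})\,d\tilde W_s\Big].$$
This is the triangular system of Lemma 4, with one more source term of lower order. The same induction, with $\zeta=1$, bounds all moments of $\Upsilon_u^k$ uniformly in $n$ and $u$. So all Sobolev–Malliavin norms of $X^h_T$ are bounded uniformly in $n$.

**Uniform nondegeneracy.** Fix $\delta\le T$, and regard Malliavin derivatives as elements of $\mathfrak h=L^2([T-\delta,T])$. For $u\ge T-\delta$,
$$\mathbf DX^{h,c}_u=K_c(u-\cdot)\,\sigma_c(X^h_{\eta\,\cdot})+M^c_u,$$
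where
$$M^c_u=\int_{T-\delta}^uK_c(u-s)\big[\nabla b_c(X^h_{\eta s})\,\mathbf DX^h_{\eta s}\,ds+\nabla\sigma_c(X^h_{\eta s})\,\mathbf DX^h_{\eta s}\,dW_s\big].$$
The first term is $O(\delta^H)$ in $L^q(\mathfrak h)$. By the Hilbert-space BDG inequality and the Gronwall argument of Lemma 4, so are the $I$-coordinates of $\mathbf DX^h_u$. One more application of BDG shows that $M^c_T$ is $O(\delta^{H_c+H})$ in $L^q(\mathfrak h)$.

Thus $V_\delta=\sum_{c\in J}\delta^{-2H_c}\|M^c_T\|_{\mathfrak h}^2$ is $O(\delta^{2H})$ in every $L^q$. Ellipticity and the Cauchy–Schwarz inequality give
$$\Big\|\sum_{c\in J}\xi_c\,\mathbf DX^{h,c}_T\Big\|_{\mathfrak h}^2\ge\Big(\frac{a_0}2-V_\delta\Big)\sum_{c\in J}\xi_c^2\,\delta^{2H_c}.$$
Since $\delta^{2H_c}\ge\delta$, the smallest eigenvalue $\lambda_h$ of the Malliavin matrix of the $J$-marginal satisfies
$$\mathbb P(\lambda_h<a_0\delta/4)\le\mathbb P(V_\delta>a_0/4)\le C_q\,\delta^{2Hq}$$
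for all $q$, $n$ and $\delta\le T$. So $\lambda_h^{-1}$ has bounded moments of all orders, uniformly in $n$.

**Interpolation.** The last step follows the regularisation idea of [BCP]. Let $\chi_h$ and $\chi$ be the characteristic functions of the $J$-marginals of $X^h_T$ and $X_T$.

Malliavin integration by parts [Nu, Proposition 2.1.4] applies with the two uniform bounds just proved. For every multi-index $\beta$ and every $R$, it gives
$$|\partial^\beta\chi_h(\xi)|\le C_{\beta,R}(1+|\xi|)^{-R}.$$
Theorem 1, applied to the real and imaginary parts of $y^\beta e^{i\xi\cdot y}$, gives
$$|\partial^\beta(\chi_h-\chi)(\xi)|\le C_\beta\,\varepsilon_\rho(h)(1+|\xi|)^{2N}.$$
Letting $h\to0$ shows that $\chi$ also satisfies the first bound. A weighted geometric mean of the two bounds gives, for $0<\tau<1$,
$$|\partial^\beta(\chi_h-\chi)(\xi)|\le C\,\varepsilon_\rho(h)^{1-\tau}(1+|\xi|)^{2N-\tau R}.$$
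Take $\tau$ small, then $R$ large, and invert the Fourier transform. ∎

## References

[AK] A. Alfonsi, A. Kebaier, *Weak error approximation for rough and Gaussian mean-reverting stochastic volatility models*, arXiv:2602.18234.

[BCP] V. Bally, L. Caramellino, G. Poly, *Regularization lemmas and convergence in total variation*, Electron. J. Probab. (2020).

[BF] P. Bras, M. Fukasawa, *Weak error rates for numerical schemes of nonsingular stochastic Volterra equations with application to stochastic volatility models*, SIAM J. Financial Math. (2025).

[BFN] C. Bayer, M. Fukasawa, S. Nakahara, *On the weak convergence rate in the discretization of rough volatility models*, SIAM J. Financial Math. (2022).

[BHT] C. Bayer, E. Hall, R. Tempone, *Weak error rates for option pricing under linear rough volatility*, Int. J. Theor. Appl. Finance (2022).

[BJP] O. Bonesini, A. Jacquier, A. Pannier, *Rough volatility, path-dependent PDEs and weak rates of convergence*, arXiv:2304.03042.

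[CHPP] C. Cuchiero, P. Hager, J. Pachschwöll, L. Pelizzari, *Stochastic Taylor expansions for Volterra equations and their geometry*, arXiv:2611.33047.

[Da] A. M. Davie, *Differential equations driven by rough paths: an approach via discrete approximation*, Appl. Math. Res. Express (2008).

[DYJ] X. Dai, Q. Yin, D. Jin, *Fundamental weak convergence theorem for stochastic Volterra integral equations and its applications*, arXiv:2606.29458.

[FSW] P. Friz, W. Salkeld, T. Wagenhofer, *Weak error estimates for rough volatility models*, Ann. Appl. Probab. (2025); arXiv:2212.01591.

[FU] M. Fukasawa, T. Ugai, *Limit distributions for the discretization error of stochastic Volterra equations with fractional kernel*, Ann. Appl. Probab. (2023).

[FZ] Q. Feng, J. Zhang, *Cubature method for stochastic Volterra integral equations*, SIAM J. Financial Math. (2023).

[Ga] P. Gassiat, *Weak error rates of numerical schemes for rough volatility*, SIAM J. Financial Math. (2023).

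[GJR] J. Gatheral, P. Jusselin, M. Rosenbaum, *The quadratic rough Heston model and the joint S&P 500/VIX smile calibration problem*, Risk (2020).

[HV] A. Hocquet, A. Vogler, *An application of the multiplicative sewing lemma to the high order weak approximation of stochastic differential equations*, arXiv:2206.10297.

[In] Y. Inahama, *Malliavin differentiability of solutions of rough differential equations*, J. Funct. Anal. (2014).

[LLT] J. A. León, Y. Liu, S. Tindel, *Euler scheme for SDEs driven by fractional Brownian motions: Malliavin differentiability and uniform upper-bound estimates*, arXiv preprint (2023).

[Nu] D. Nualart, *The Malliavin Calculus and Related Topics*, 2nd ed., Springer, 2006.

[RTY] A. Richard, X. Tan, F. Yang, *Discrete-time simulation of stochastic Volterra equations*, Stochastic Process. Appl. (2021).

[VZ] F. Viens, J. Zhang, *A martingale approach for fractional Brownian motions and related path dependent PDEs*, Ann. Appl. Probab. (2019).

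[We] S. Weinberg, *High-energy behavior in quantum field theory*, Phys. Rev. (1960).

[Zh] X. Zhang, *Stochastic Volterra equations in Banach spaces and stochastic partial differential equation*, J. Funct. Anal. (2010).
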